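# On the range of the Miura transformation associated with the supersymmetric Gelfand–Dickey bracket

Claude

*Autonomous unpublished manuscript*

**Abstract.** The range of the supersymmetric Miura transformation is determined for every product of first-order superdifferential operators and their inverses. The screening conditions on neighbouring factors cut out the range exactly when the ordering of the factors passes a combinatorial test. Otherwise one further condition is needed, and it suffices. For $L=AB^{-1}$ the test fails precisely when both $A$ and $B$ have order at least two.

---

The Kupershmidt–Wilson (KW) theorem [1] says that the second Gelfand–Dickey (GD) bracket becomes a constant one when the Lax operator is split into first-order factors. The resulting Miura transformation embeds the classical $W_n$-algebra in an algebra of free fields, and a cyclic permutation of the factors is a Bäcklund transformation [2]. Admitting inverse factors leads to the constrained KP hierarchies [3]. For differential Lax operators, the range of the embedding is the joint kernel of screening operators, one for each pair of neighbouring factors [4]. The same description is used for vertex algebras built from pseudo-differential factors [5]. Adamović, Feigin and Nakatsuka recently identified the range in the bosonic case with a single such factor [6].

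The supersymmetric KW theorem is due to Figueroa-O'Farrill and Ramos [7]. Shaw and Tu [8] extended it to $L=AB^{-1}$ and suggested that it should realize some extended classical $W$-superalgebras, which they did not identify. Later work covers constrained operators with one pair of eigenfunctions [9], screening descriptions of the supersymmetric $W$-algebras obtained by Hamiltonian reduction [10], and related quantum algebras with four labels [11,12]. We know of no determination of the range of the supersymmetric Miura transformation when inverse factors are present. This letter gives one for any number and any ordering of the factors. In contrast with the earlier cases, the screening kernel can be strictly larger than the range, and we find exactly when this happens.

Let $D=\partial_\theta+\theta\partial$, so that $D^2=\partial$. We write $|x|$ for the parity of $x$, and $\mathbb C\{x,y,\dots\}$ for the supercommutative algebra freely generated by superfields $x,y,\dots$ and their $D$-derivatives. Take odd superfields $\Phi_j$ and put $R=\mathbb C\{\Phi_1,\dots,\Phi_N\}$ and $\nabla_j=D-\Phi_j$. A *word* is a sequence of signs $w=(\epsilon_1,\dots,\epsilon_N)$. We call its positions *letters*, direct if $\epsilon_j=1$ and inverse if $\epsilon_j=-1$. Set
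$$L_j=\nabla_j^{\epsilon_j}\cdots\nabla_1^{\epsilon_1},\qquad L_0=1,\qquad L=L_N,\qquad d=\textstyle\sum_j\epsilon_j. \tag{1}$$
Iterating the product and inversion rules of [8] shows that, for all signs, the supersymmetric GD bracket of $L$ is induced by
$$\{\Phi_i(X),\Phi_j(Y)\}=(-1)^i\delta_{ij}D\delta(X-Y). \tag{2}$$
The range of the Miura transformation is the differential subalgebra $W\subset R$ generated by the coefficients of $L$. It is closed under (2).

For $i<k$, let $W_{[i,k]}$ be the differential subalgebra generated by the coefficients of $L_kL_{i-1}^{-1}$ and the $\Phi_j$ with $j\notin[i,k]$. It contains $W$. The *screening kernel* is
$$K=\bigcap_{i=1}^{N-1}W_{[i,i+1]}. \tag{3}$$
The case $N=2$ of what follows makes these conditions explicit.

- If $\epsilon_i=\epsilon_{i+1}$, then $W_{[i,i+1]}$ is the kernel of the screening variation $\delta\Phi_i=\delta\Phi_{i+1}=\eta(\chi_{i+1}/\chi_i)^{\epsilon_i}$. Here $D\chi_j=\Phi_j\chi_j$ and $\eta$ is an odd constant.
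- If $\epsilon_i=-\epsilon_{i+1}$, substitute $\Phi_i=\epsilon_i(Dr)/r$ and $\Phi_{i+1}=\Phi_i-qr$, with $r$ even and $q$ odd. Then $W_{[i,i+1]}$ consists of the elements with no negative power of $r$. This is a cancellation property of the kind proposed in [13].

Give a direct letter the *type* 0 or 1 according as its position is odd or even, and an inverse letter the type 2 or 3 in the same way. Neighbouring types differ by $\pm1$ modulo 4. They therefore lift to integer *heights* $h_j$, with $h_1$ equal to the first type and
$$h_{j+1}-h_j=(-1)^{j+1}\epsilon_j\epsilon_{j+1}. \tag{4}$$
An interval $[i,k]$ is a *rise* if $h_k=h_i+3$ and all intermediate heights lie strictly between $h_i$ and $h_k$. A *fall* is defined likewise with $h_k=h_i-3$. A word has a rise or a fall exactly when all four types occur. We shall prove two statements.

**Theorem 1.** *Let $d\ge0$, and let $m_0,m_1$ be the numbers of letters of types 2 and 3. Then*
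$$L=D^d+\sum_{0\le k<d}U_kD^k+\sum_bq_bD^{-1}r_b,\qquad W\cong\mathbb C\{U\}\otimes\mathbb C\{q,r\}^{GL(m_0|m_1)}, \tag{5}$$
*where $m_0$ of the $r_b$ are even and $m_1$ are odd. The case $d<0$ reduces to this one by reversing all signs.*

**Theorem 2.** *If $w$ has both a rise and a fall, or has neither, then $K=W$. In every other case $K\neq W$, and $W=K\cap W_{[i,k]}$ for any one rise or fall $[i,k]$.*

Every triple $(d,m_0,m_1)$ of nonnegative integers occurs in Theorem 1. Thus each constrained super KP operator (5) has a faithful free-field realization, whereas the ordering $AB^{-1}$ of [8] gives only $m_0-m_1\in\{0,1\}$. Algebras of invariants like (5) also arise as large level limits in [12], and the main new result is Theorem 2.

For $L=AB^{-1}$, with $A$ of order $n$ and $B$ of order $m$, the word consists of $m$ inverse letters followed by $n$ direct ones. Hence $K=W$ if and only if $\min(n,m)\le1$. For $n,m\ge2$, the missing condition involves only the four fields in positions $m-1,\dots,m+2$.

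Our method is to obtain the Miura fields from a chain of Darboux–Bäcklund transformations applied to generic data. The elementary transformations and their determinant formulas are well known [14]. The view of a factorization as a flag of solutions goes back to Wilson [15], and was developed for bosonic rational operators in [16].

Let $a$ run over the direct letters and $b$ over the inverse ones. Introduce superfields $v_a$ of parity $a-1$ and $r_b$ of parity $b-1$, together with potentials $g_{ba}$:
$$S=\mathbb C\{v,r\}[g_{ba}],\qquad Dg_{ba}=r_bv_a. \tag{6}$$
Thus $S$ is a polynomial superalgebra. An element of a localization of $S$ is a polynomial in the odd generators, with coefficients rational in the even ones. Its *poles* are those of these coefficients, and its *body* is the constant coefficient. The sign $\equiv$ means equality of bodies. An even element is invertible exactly when its body is.

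Two general linear supergroups act on $S$, commuting with $D$ and with each other. The group $G_+$ acts by $(v,g)\mapsto(v\gamma,g\gamma)$. The group $G_-=GL(m_0|m_1)$ acts by $(r,g)\mapsto(\gamma r,\tilde\gamma g)$, where $\tilde\gamma$ is $\gamma$ with its odd entries negated. Put $G=G_+\times G_-$, and let $G_0$ be its even subgroup. Let $H\subset G$ be the Borel subgroup which rescales letters and adds earlier letters to later ones.

We say that types 0 and 3 have *colour* 0, and types 1 and 2 have colour 1. Then $g_{ba}$ is even exactly when $a$ and $b$ have the same colour. In that case $\partial g_{ba}\equiv\bar r_b\bar v_a$, where $\bar x$ denotes the even one of $x$ and $Dx$.

Let $I$ be a set of letters of one colour, $\alpha$ of them direct and $\beta$ inverse. Make $(g_{ba})_{a,b\in I}$ square by appending the rows $\partial^k\bar v$ for $0\le k<\alpha-\beta$, or the columns $\partial^k\bar r$ for $0\le k<\beta-\alpha$. Call its determinant $\tau_I$. The entries are distinct even generators, so the $\tau_I$ with $I\ne\emptyset$ are irreducible and pairwise nonproportional. Write $\tau_j$ for $\tau_I$ when $I$ consists of the letters up to and including $j$ that have the colour of $j$. Put $S_w=S[\tau_1^{-1},\dots,\tau_N^{-1}]$.

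We first show that the Miura fields can be realized in $S_w$ so that
$$R=S_w^H, \tag{7}$$
$$L=L_++\sum_bq_bD^{-1}r_b,\qquad (L_+v_a)+\sum_bq_bg_{ba}=0\quad\text{for all }a, \tag{8}$$
with $q_b\in S_w$ and $L_+$ a differential operator. The proof is by induction on $N$, starting from the empty word.

If the first letter is direct, put $p=v_1$, $y_a=v_a/p$ and
$$\nabla_1=pDp^{-1},\quad v_a'=p\,(Dy_a),\quad r_b'=(-1)^{|r_b|}g_{b1}/p,\quad g'_{ba}=g_{ba}-g_{b1}y_a. \tag{9}$$
If it is inverse, put $p=r_1$, $z_b=r_b/p$ and
$$\nabla_1=p^{-1}Dp,\quad v'_a=g_{1a}/p,\quad r'_b=-(-1)^{|r_b|}p\,(Dz_b),\quad g'_{ba}=g_{ba}-(-1)^{|r_b|}z_bg_{1a}. \tag{10}$$
In both cases $Dg'_{ba}=r'_bv'_a$ and all letters change parity. The primed data therefore belong to the word $w'$ obtained by deleting the first letter.

The two cases are related by *transposition*, which exchanges $v$ with $r$ and multiplies $g_{ba}$ by $(-1)^{|r_b||v_a|}$. It reverses the signs of the word and interchanges (9) and (10), up to signs of individual letters. It sends $\Phi_j$ to $-\Phi_j$, and so replaces $L$ by $\pm(L^*)^{-1}$, where $*$ is the formal adjoint. The coefficients of this operator generate the same algebra $W$.

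It is thus enough to prove (7) in case (9). We trade the derivatives of $p$ for the $D^k\Phi_1$, the $D^kv_a$ for $y_a$ and the $D^kv_a'$, the $g_{b1}$ and $D^kr_b$ for the $D^kr_b'$, and $g_{ba}$ for $g'_{ba}$. This is a triangular change of generators, so
$$S[p^{-1}]=S'\otimes\mathbb C\{\Phi_1\}\otimes\mathbb C[p^{\pm1},y_a]. \tag{11}$$
The subgroup which rescales letter 1 and adds it to the others acts simply transitively on $(p,y_a)$ and fixes the first two factors. Operations among the remaining letters fix $\Phi_1$ and act on $S'$ as operations of the same kind.

It remains to compare the denominators. In the colour not containing letter 1, the bodies of $\bar v,\bar r,g$ are unchanged by (9). In the colour of letter 1 we have $\bar v_a'\equiv p\,\partial y_a$ and $\bar r'_b\equiv-g_{b1}/p$. For $I\ni1$, subtract $y_a$ times the first column of $\tau_I$ from each other column $a$. This turns $g$ into $g'$.

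- If $\alpha>\beta$, the row $\bar v$ becomes $(p,0,\dots,0)$. Outside the first column, the other appended rows become unitriangular combinations of $\bar v',\partial\bar v',\dots$.
- If $\alpha\le\beta$, the first column is $-p\bar r'$. Since $\bar r\equiv-p^{-1}\partial(p\bar r')$, the appended columns can be replaced by $-\partial\bar r',-\partial^2\bar r',\dots$.

In either case
$$\tau_I\equiv\pm p\,\tau'_{I\setminus\{1\}}. \tag{12}$$
So $S_w$ is obtained from (11) by replacing $S'$ with $S'_{w'}$, and (7) follows by induction. By construction, $\Phi_1,\dots,\Phi_j$ involve only the first $j$ letters.

For (8), write $L=L'\nabla_1^{\epsilon_1}$. The Leibniz rule gives, in the two cases respectively,
$$D^{-1}r'_b\nabla_1=D^{-1}r_b-g_{b1}p^{-1},\qquad D^{-1}r'_b\nabla_1^{-1}=D^{-1}r_b-(-1)^{|r_b|}z_bD^{-1}r_1. \tag{13}$$
In the first case keep the $q_b$ of $L'$ and take $L_+=L'_+\nabla_1-\sum_b q_bg_{b1}p^{-1}$. In the second, write $L'_+p^{-1}=QD+\kappa$ with $Q$ differential and $\kappa$ a function. Then take $L_+=Qp$ and add the coefficient $q_1=\kappa-\sum_{b>1}(-1)^{|r_b|}q_bz_b$. In both cases $(L_+v_a)+\sum q_bg_{ba}$ equals its primed counterpart, and for $a=1$ in the first case it vanishes directly. This proves (8).

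Now let $\tau^c$ be the determinant of all letters of colour $c$, equal to 1 if there are none, and put $T=\tau^0\tau^1$. We claim that
$$W=S[T^{-1}]^G. \tag{14}$$
By transposition we may assume $d\ge0$. Let $\mathcal M$ be the square supermatrix with rows $v,Dv,\dots,D^{d-1}v$ and the rows of $g$. Its even entries form two diagonal blocks with determinants $\pm\tau^0$ and $\pm\tau^1$, so it is invertible over $S[T^{-1}]$. The second relation in (8) reads $(U,q)\mathcal M=-D^dv$. Differentiating it $k$ times expresses $D^k(U,q)$ and $D^{d+k}v$ through each other, modulo terms of lower order in $v$. Therefore
$$S[T^{-1}]=\mathbb C\{U,q,r\}\otimes\mathbb C[\mathcal M,\mathcal M^{-1}]. \tag{15}$$
The group $G_+$ fixes the first factor and acts simply transitively on $\mathcal M$. The group $G_-$ fixes $U$ and treats the $D^jr$ as vectors and the $D^iq$ as covectors.

We use the first fundamental theorem for $GL(m_0|m_1)$ [17]: the polynomial invariants of any number of even and odd vectors and covectors are generated by their contractions. Denote the contraction of $D^iq$ with $D^jr$ by $\langle i,j\rangle$. The coefficient of $D^{-j-1}$ in $L$ is $\pm\langle0,j\rangle$, and $D\langle i,j\rangle=\pm\langle i+1,j\rangle\pm\langle i,j+1\rangle$. So the coefficients of $L$ generate all the invariants as a differential algebra. This proves (14) and Theorem 1.

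The body of an even $\langle i,j\rangle$ is the contraction over those $b$ for which $D^jr_b$ is even. The classical fundamental theorem for $GL(m_0)\times GL(m_1)$, applied to the body of (15), therefore gives:

**(i)** *Every $G_0$-invariant body in $S[T^{-1}]$ is the body of an element of $W$.*

Next we split (14) into elementary conditions. The two signs and the two colours define four *classes* of letters, each made of two neighbouring types. A *junction* is a pair $i<k$ of letters that are consecutive within a class. Every pair $(i,i+1)$ is a junction of exactly one class. For letters $i<k$ of the same sign, let $e_{ik}$ be the root vector that adds letter $k$ to letter $i$.

A sign junction $(i,k)$ is a *defect* of $f\in R$ if $e_{ik}f\neq0$. A colour junction $(i,k)$ is a defect of $f$ if $f$ has a pole along $\tau_i=0$. By (7) and (14), $W$ consists of the elements with no defect.

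**(ii)** *Elements of $W_{[i,k]}$ have no defect at a junction $(i,k)$. Conversely, an element of $R$ with no defect at $(i,i+1)$ lies in $W_{[i,i+1]}$.*

Indeed, the elements with no defect at $(i,k)$ form a differential subalgebra. It contains the coefficients of $L_j$ for $j<i$, because these do not involve letter $i$. It contains them for $j\ge k$, by (14) for the first $j$ letters. Taking quotients of these operators gives all the generators of $W_{[i,k]}$.

For the converse, repeated use of (11) and (12) reduces us to $i=1$, and transposition to $\epsilon_1=1$. Write $f=\sum_\mu f_\mu\,\mu$, where the $\mu$ are distinct monomials in $\Phi_3,\dots,\Phi_N$ and their derivatives, and $f_\mu\in\mathbb C\{\Phi_1,\Phi_2\}$. Let $S_{12}$ be the algebra (6) of the first two letters. After two steps, the $\mu$ lie in a tensor factor $S''_{w''}$ of $S_w$, and $S_{12}[\tau_1^{-1},\tau_2^{-1}]$ is another tensor factor.

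If $\epsilon_2=1$, then $e_{12}\mu=0$, so $e_{12}f=0$ forces every $e_{12}f_\mu=0$. If $\epsilon_2=-1$, the two steps compose to
$$v''_a=v_a-v_1g_{21}^{-1}g_{2a},\quad r''_b=r_b+(-1)^{|r_b|}g_{b1}g_{21}^{-1}r_2,\quad g''_{ba}=g_{ba}-g_{b1}g_{21}^{-1}g_{2a}. \tag{16}$$
This triangular substitution does not require inverting $\tau_1=v_1$. Together with (12) it gives
$$S[\tau_2^{-1},\dots,\tau_N^{-1}]=S''_{w''}\otimes S_{12}[g_{21}^{-1}]\otimes\mathbb C[g_{2a},g_{b1}],\qquad a,b\ge3.$$
So if $f$ has no pole along $\tau_1$, neither has any $f_\mu$. In both cases (14) for two letters shows that $f_\mu$ lies in the algebra generated by the coefficients of $L_2$. This proves (ii).

Defects of the two kinds are tied together as follows.

**(iii)** *Let $i<k$ be consecutive letters of one type, and let $f\in R$. Then $f$ has a defect of their sign class inside $[i,k]$ if and only if it has a defect of their colour class inside $[i,k]$.*

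We show that both are equivalent to $e_{ik}f\neq0$. The annihilator of $f$ is a Lie superalgebra containing that of $H$. The vector $e_{ik}$ is an iterated bracket of the root vectors of the sign junctions inside $[i,k]$. Each of these is in turn obtained from $e_{ik}$ by brackets with elements of the Borel subalgebra. This gives the first equivalence.

For the second, consider the even subgroup $SL_2$ which mixes letters $i$ and $k$. It fixes all $\tau_j$ except those of their colour with $i\le j<k$. Its Weyl element sends each exceptional $\tau_j$ to a determinant that is not among $\tau_1,\dots,\tau_N$. If $e_{ik}f=0$, then $f$ is $SL_2$-invariant, so it has no pole along an exceptional $\tau_j$. Conversely, if it has no such pole, it lies in a finite-dimensional $SL_2$-module. Being fixed by a Borel subgroup, it is invariant. This proves (iii).

We can now locate the defects of an element $f\in K$. By (ii), none has the form $(i,i+1)$. Nor can a defect join two letters of the same type $s$. To see this, take a shortest such defect $(i,k)$, in the class $\{s,s'\}$. The letters $i+1$ and $k-1$ have the other neighbouring type $s''$. By (iii) there is a defect of the class $\{s,s''\}$ inside $[i,k]$. But the junctions of that class there are $(i,i+1)$, $(k-1,k)$, and shorter junctions between letters of type $s''$. This is a contradiction. The only junctions left are the rises and the falls.

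Suppose a rise $[i,k]$ from height $t$ to $t+3$ is a defect. If no later letter has the type of $i$, all heights after $i$ lie in $[t+1,t+3]$. Otherwise let $k'$ be the first such letter, so that the heights strictly between $i$ and $k'$ lie in that range. By (iii) there is a defect of the class $\{t,t+1\}$ (mod 4) inside $[i,k']$.

The junctions of this class there are $(i,i+1)$, junctions between letters of height $t+1$, and a last junction $(i',k')$. Only the last can be a defect, so $i'<k'-1$. It follows that $h_{k'}=t+4$ and that $[i',k']$ is a defective rise from $t+1$ to $t+4$. Iterating, we find that all heights after $i$ exceed $t$. The same argument, read from right to left, shows that all heights before $k$ are below $t+3$, and produces a defective rise from $t-1$ if that height occurs.

Thus for every $t$ with $\min h\le t\le\max h-3$ there is a defective rise from $t$ to $t+3$. It separates all letters of height $t$ from all letters of height $t+3$. The word therefore has no fall, and every one of its rises is a defect. A defective fall is treated by replacing $h$ with $-h$. Hence $K=W$ if the word has both a rise and a fall, or neither. In the remaining case, excluding one defect excludes them all, and (ii) gives $W=K\cap W_{[i,k]}$.

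It remains to prove that $K\neq W$ in that case. Say $w$ has rises but no falls. Then no letter of height at least $t+3$ precedes one of height at most $t$. So there is exactly one rise $J_t$ starting at height $t$ for each $t$ with $\min h\le t\le\max h-3$. It separates the letters of its class with height at most $t$ from the others. The $J_t$ are alternately sign and colour junctions.

Let $P$ be the parabolic subgroup generated by $H$ and the root vectors of the sign junctions that are not rises. Let $Z$ be the product of the $\tau_i$ over the rises $[i,k]$ that are colour junctions. What we have proved, together with (ii), gives
$$K=S[(TZ)^{-1}]^P. \tag{17}$$

We need a way to remove unwanted poles. When $I$ consists of all letters of one type, $\tau_I$ is a Wronskian. Let $\omega_c$ be the product of the two Wronskians of colour $c$. The quotient $\omega_c/\tau^c$ is $G_0$-invariant, so by (i) it is the body of an element $\Delta_c\in W$. The difference $\Delta_c-\omega_c/\tau^c$ is nilpotent. Hence a sufficiently high power of $\Delta_c$ is divisible in $S[T^{-1}]$ by any prescribed power of $\omega_c$.

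The two Wronskian matrices of the direct types are the diagonal blocks of a square supermatrix whose rows are derivatives of $v$. The group $G_+$ acts on it by multiplication. The same holds for $r$ and $G_-$, after adjusting the signs of odd entries. Consequently $S[(\omega_0\omega_1)^{-1}]$ is the algebra of functions on $G\times\mathbb A$, where $\mathbb A$ is the affine superspace on which both supermatrices equal the identity.

Suppose first that some rise is a sign junction. Then the flag supermanifold $G/P$ [18] has positive odd dimension. If heights $s$ and $s+4$ both occur, the rises $J_s$ and $J_{s+1}$ both cut the letters of type $s$ between these two heights, and no other rise cuts them there. One of the two is a sign junction and the other is a colour junction.

The reduced space of $G/P$ is therefore the product, over the four types, of the partial flag varieties defined by the filtration by height. Moreover, each proper nonzero member of these flags enters one factor of $Z$, which is linear in its Plücker coordinates. So $TZ$ is a section of an ample line bundle on this product, depending polynomially on finitely many even coordinates of $\mathbb A$.

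Keep only those coordinates, forming a space $\mathbb A'$. Let $\mathcal X\subset(G/P)\times\mathbb A'$ be the nonempty open set $TZ\neq0$. Its reduced space is affine, by ampleness. Filtering its structure sheaf by the powers of the odd ideal and applying Serre's vanishing theorem shows that $\mathcal X$ is an affine supervariety. It therefore carries a function that is not constant along $G/P$.

The pull-back $\phi\in S[(\omega_0\omega_1TZ)^{-1}]$ of this function is invariant under $P$ but not under $G$. For large $M$, the element $f=(\Delta_0\Delta_1)^M\phi$ lies in $K$ by (17). Since $\Delta_0\Delta_1$ is $G$-invariant and not a zero divisor, $f$ is not $G$-invariant. Thus $f\notin W$.

Suppose next that no rise is a sign junction. Then there is a single rise, of some colour $c$, and $P=G$. Also $Z$ is the Wronskian of the letters of lowest height, which by transposition we may take to be direct. Let $Z'$ be the Wronskian of the other direct type, which has colour $1-c$.

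Restrict $(\partial Z)/Z$ to the locus where the Wronskian supermatrix of $v$ is the identity, and extend it by $G_+$-invariance. This gives a $G$-invariant $\phi\in\mathbb C\{v\}[(ZZ')^{-1}]$ with body $(\partial Z)/Z$. For large $M$, the element $f=\Delta_{1-c}^M\phi$ lies in $K$ by (17). Its body still has a pole along $Z=0$, because the body of $\Delta_{1-c}$ involves only variables of the other colour. So $f\notin W$, and Theorem 2 is proved.

The smallest case can be checked by hand. Take $L=AB^{-1}$ with $A=\nabla_4\nabla_3=\partial+A_1D+A_0$ and $B=\nabla_1\nabla_2=\partial+B_1D+B_0$, and put
$$f=\big(A_0-B_0+(A_1-B_1)B_1\big)\big(B_0+(DB_1)\big). \tag{18}$$
Clearly $f\in W_{[1,2]}\cap W_{[3,4]}$. The substitution $\Phi_2=-(Dr)/r$, $\Phi_3=\Phi_2-qr$ gives
$$f=-\big[r\,((Dq)-\Phi_4q)+(\Phi_4+qr)\Phi_1\big]\big[(D\Phi_1)+\Phi_1(Dr)/r\big].$$
There is no pole in $r$, because $\Phi_1^2=0$. Hence $f\in K$. However, $f\equiv(D\Phi_3-D\Phi_2)(D\Phi_1)$, where the first factor involves only colour 0 and $D\Phi_1\equiv-(\partial r_1)/r_1$. So $f$ has a pole along $\tau_1=r_1$, and $f\notin W$.

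By Theorem 1, the algebra $W$ depends only on the number of letters of each type. One may ask whether some other ordering makes it a screening kernel. When all four types occur, *this is possible exactly when at most one type occurs only once*. Indeed, a rise and a fall overlap in at most one letter and each contains all four types, so three types must be repeated. Conversely, suppose the types $s,s+1,s+2$ are repeated. Place the types $s,s+1,s+2,s+3,s+2,s+1,s$ consecutively, starting in position 1 or 2 as parity requires, and fill the other positions with the remaining letters of the appropriate parity. In particular, no ordering works for $AB^{-1}$ with $n=m=2$ or $n=m=3$.

Finally, the argument of [8] for Adler's Bäcklund transformation extends to all words of even order $d=2l\neq0$. Let $L^{1/l}=D^2+\cdots$ and $M_j=(L_jL^{k/l}L_j^{-1})_+$, so that $M_N=M_0$. Define
$$\frac{\partial\nabla_j}{\partial t_k}=\begin{cases}M_j\nabla_j-\nabla_jM_{j-1},&\epsilon_j=1,\\ M_{j-1}\nabla_j-\nabla_jM_j,&\epsilon_j=-1.\end{cases} \tag{19}$$
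The right side is a differential operator. It is unchanged when each $M$ is replaced by minus the corresponding integral part, so it has order zero. The equations telescope to $\partial L/\partial t_k=[M_0,L]$. Since $L_jLL_j^{-1}$ is the $j$-th cyclic rotation of $L$, the system is invariant under simultaneous rotation of the fields and the signs. One step changes the parity of every position. By Theorem 1 it therefore links the constrained hierarchy with labels $(m_0|m_1)$ to the one with labels $(m_1|m_0)$.

To conclude, we have identified the classical $W$-superalgebras whose realization was suggested in [8], for every ordering of direct and inverse factors. The screening kernel exceeds the range exactly when the word has rises only or falls only. It is then given by (17), and a single further condition recovers the range. All results here are classical, and we make no claim about the quantum algebras of [11,12].
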